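\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}{\large\bf Random turns walkers and the soft edge for any number of walkers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{quote}
A system of $p$ random turns vicious walkers starts on adjacent sites and returns to them after $2n$ steps. It is shown that at time $n$ the leading walkers have the statistics of the soft edge of the GUE whenever $p$ and $n$ tend to infinity, at any relative rate. The order of the left and right steps may be prescribed arbitrarily or left free. The centring and scale are explicit, and the error in the joint distribution function is $O(\min(p,\sqrt n)^{-2/3})$, where the exponent is optimal. In the case corresponding to uniform random permutations, complete asymptotic expansions of the distribution and of its moments are proved unconditionally.
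\end{quote}}

Vicious walkers \cite{Fi84} are particles on the integers which hop between neighbouring sites and never share a site. In the random turns version exactly one particle hops per unit time, to the left ($L$) or to the right ($R$). We consider $p$ walkers which start on the sites $1,\dots,p$ and are back on them after $2n$ steps, all configurations of paths having equal weight. Let $\lambda_j$ be the displacement to the left of walker $j$ at the halfway time $n$, so that $\lambda_1\ge\dots\ge\lambda_p$.

Forrester \cite[Propositions 1, 2]{Fo99} proved that each sequence of $n$ $L$'s and $n$ $R$'s is followed by exactly $f_{np}$ configurations, where $f_{np}$ counts the permutations of $\{1,\dots,n\}$ with no increasing subsequence longer than $p$. For the sequence $L^nR^n$ and $p\ge n$ the partition $\lambda$ has the Plancherel distribution. From \cite{BDJ,Ok,BOO,Jo} he deduced \cite[Proposition 3]{Fo99} that in this case the points $(\lambda_j-2\sqrt n)/n^{1/6}$ tend to the determinantal process with kernel
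\[
K_{\Ai}(\xi,\xi')=\int_0^\infty \Ai(\xi+y)\Ai(\xi'+y)\,dy .
\]
We write $F^{(k)}(s_1,\dots,s_k)$ for the probability that the $j$th largest point of this process is at most $s_j$ for $j=1,\dots,k$, and $F=F^{(1)}$.

At the opposite extreme of fixed $p$, \'Sniady \cite{Sn} showed that the limit is the traceless $p\times p$ GUE. For a continuous time free fermion analogue, the limit shape was found in \cite{PGA}, and Airy scaling at the outer edges is studied in \cite{MS} by means of a Lax pair for orthogonal polynomials on the circle. Regarding the speed of convergence in the Plancherel case, de-Poissonization by monotonicity gives the error $O(n^{-1/6}\sqrt{\log n})$ for $\lambda_1$ \cite{BJ}. Forrester and Mays \cite{FM} conjectured that the leading correction is of order $n^{-1/3}$. Bornemann \cite{Bo} obtained an expansion in powers of $n^{-1/3}$ under a tameness hypothesis on complex zeros, and expansions of the mean and variance under a further hypothesis on the tails. Recently Xia \cite{Xi}, in work on log-concavity, obtained an unconditional quantitative approximation of the law of $\lambda_1$ by the density $F'$.

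This paper has two aims. The first is to remove both restrictions from Forrester's limit theorem, and to do so with the optimal error. We treat two ensembles.
\begin{itemize}
\item[(F)] The sequence of steps is fixed, and $b\le n/2$ of its first $n$ letters are $R$. Put $\tau=1-2b/n$. (If $b>n/2$, reflect the line.)
\item[(A)] All sequences are allowed. Put $\tau=0$.
\end{itemize}
Define
\begin{equation}\label{par}
q=\min(p,2\sqrt n),\quad t=\frac nq+\frac q4,\quad
\mu=\tau t+\sqrt{2qt}-\frac q2,\quad
\sigma^3=\frac t2\Big(\tau+\frac{t+q/2}{\sqrt{2qt}}\Big).
\end{equation}
Proposition \ref{main} states that for all $n$, all $p\ge k$ and all integers $l_1,\dots,l_k$,
\begin{equation}\label{BE}
\big|\Pr(\lambda_1\le l_1,\dots,\lambda_k\le l_k)-F^{(k)}(s_1,\dots,s_k)\big|\le C_k\,q^{-2/3},
\qquad s_j=\frac{l_j-j+1-\mu}{\sigma}.
\end{equation}
The second aim, reached in Proposition \ref{exp}, is to expand the same probability to all orders in the Plancherel case. This proves the conjecture of Forrester and Mays, frees the expansions of \cite{Bo} from both hypotheses, and extends them to several rows. Each statement below is recorded at the end of the argument which proves it.

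Throughout, $C$, $c$ and implied constants are independent of $n$, $p$ and $b$, and $q$ is taken to be large. We may suppose $p\le p_0:=\lceil3\sqrt n\rceil$. Indeed for $p>p_0$ a configuration of $p_0$ walkers gives one of $p$ walkers, by inserting $p-p_0$ zeros into the decreasing list of displacements at each time. This map is injective, and preserves the sequence of steps and the positive displacements. Its image has probability
\[
f_{np_0}/f_{np}\ \ge\ f_{np_0}/n!\ \ge\ 1-\binom n{p_0}\Big/p_0!\ \ge\ 1-(e^2/9)^{p_0}.
\]
The quantities (\ref{par}) are the same for $p$ and $p_0$, and (\ref{BE}) for $p_0$ gives $\Pr(\lambda_k\le0)=O(q^{-2/3})$. So the results transfer from $p_0$ to $p$. From now on $p\le p_0$, and we put
\begin{equation}\label{sc}
\epsilon=p^{-2/3},\quad \theta_0=\sqrt{p/t}\le2,\quad h=1/\sigma,
\qquad\text{noting that}\qquad q\asymp p,\quad n\asymp pt,\quad \sigma\theta_0\asymp p^{1/3}.
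\end{equation}
We always write $z=e^{i\theta}$ and $\theta=\theta_0\zeta$.

\medskip
We begin with an integral formula for averages. Let $x_j=\lambda_j+p-j$, and scale a site $x$ to $\xi=h(x+\frac12-p-\mu)$. Multiplying an antisymmetric Laurent polynomial by $\sum z_l$ or $\sum z_l^{-1}$ performs a step $L$ or $R$, since collisions cancel. So the number of ways of reaching $x=(x_1,\dots,x_p)$ by $i$ steps $L$ and $j$ steps $R$, in any prescribed order, is
\[
N_{i,j}(x)=[z^x]\,\Delta(z)\Big(\sum z_l\Big)^i\Big(\sum z_l^{-1}\Big)^j,\qquad \Delta(z)=\prod_{l<l'}(z_l-z_{l'}).
\]
Reading the second half of a configuration backwards shows that in (F) the probability of $x$ is $N_{n-b,b}(x)^2/f_{np}$. Let
\[
\Psi=\Delta(z)\prod_{l=1}^p e^{T(1-\beta')z_l+T\beta/z_l},\qquad
Z_X=\sum_{x_1>\dots>x_p}X(x)\,[z^x]\Psi\;[z^x]\Psi^\sharp ,
\]
where $X$ is a bounded function and $\sharp$ denotes the interchange of $\beta$ and $\beta'$. Then $Z_X$ is even in $T$, and with $B_j(\beta)=\binom nj\beta^j(1-\beta)^{n-j}$,
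\[
[T^{2n}]Z_X=\frac1{n!^2}\sum_{j,j'}B_j(\beta)B_{j'}(\beta')\sum_xX(x)N_{n-j',j}(x)N_{n-j,j'}(x).
\]

To pick out $j=j'=b$ for $1\le b\le n/2$, use the complex measure
\[
d\nu_b=\binom nb^{-1}\beta^{-b-1}(1-\beta)^{b-n-1}\frac{d\beta}{2\pi i}\qquad\text{on the circle }\beta=(b/n)e^{i\phi},\ |\phi|\le\pi .
\]
Changing variable to $\beta/(1-\beta)$ shows $\int B_j\,d\nu_b=\delta_{jb}$. Hence $\nu_b$ has mass 1 and mean $b/n$. By Stirling's formula $|d\nu_b|\le C\sqrt b\,e^{-cb\phi^2}d\phi$. Let $\nu_0$ be the unit mass at $0$, and for $b>n/2$ let $\nu_b$ be the image of $\nu_{n-b}$ under $\beta\mapsto1-\beta$. In (F) put $\nu=\nu_b\otimes\nu_b$. In (A) all sequences are equally likely, so $b$ has the law $\binom nb^2/\binom{2n}n\le Cn^{-1/2}e^{-c(b-n/2)^2/n}$, and we let $\nu$ be the average of $\nu_b\otimes\nu_b$. In both cases, with $\beta_0=(1-\tau)/2$ and $v=\sqrt n\,(\beta-\beta_0,\beta'-\beta_0)$,
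\begin{equation}\label{nu}
\int d\nu=1,\qquad\int v\,d\nu=0,\qquad \int e^{c|v|^2}|d\nu|\le C .
\end{equation}
We shall see that $Z_1=D(T)$ does not depend on $\beta,\beta'$. Setting $T=te^{i\omega/2}$ with $|\omega|\le\pi$, and $u=\sqrt{pt}\,\omega/2$, Cauchy's formula gives
\begin{equation}\label{cau}
\mathbb E X=\iint e^{-in\omega}Z_X\,d\nu\,du\Big/\int e^{-in\omega}D(T)\,du .
\end{equation}
Write $w=(u,v)$ and $|w|=|u|+|v|$. The \emph{central region} is $|u|,|v|\le c_0\log p$. Here $c_0$ is so small that each factor $e^{C|w|}$ met below is at most $p^{1/20}$ in that region.

For real $T>0$ let $\Phi_k$ be the monic, and $\varphi_k$ the orthonormal, polynomials for the weight $e^{2T\cos\theta}d\theta/2\pi$. Write $\Phi=\Phi_p$, $\tilde\Phi=(-1)^{p+1}z^p\Phi_p(1/z)$, and similarly $\varphi,\tilde\varphi$. We have $\Delta=\pm\det[\Phi_{k-1}(z_l)]$, and the Laurent coefficients of the functions $e^{T(1-\beta')z+T\beta/z}\varphi_k$ are biorthogonal to those of their images under $\sharp$. Therefore
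\[
Z_1=D(T)=\prod_{k<p}\|\Phi_k\|^2=\int_{U(p)}e^{T\tr(U+U^{-1})}dU,
\]
the familiar generating function of $f_{np}/n!^2$ \cite{Ge,Ra}. Moreover, if $X$ indicates that $m$ given distinct sites $x_1,\dots,x_m$ are occupied, then
\begin{equation}\label{dp}
Z_X=D(T)\det[K(x_i,x_j)],\qquad
K(x,x')=\frac12\sum_{j\ge1}\Big(g_+(x+j)g^\sharp_-(x'+j)+g_-(x+j)g^\sharp_+(x'+j)\Big).
\end{equation}
Here $g_\pm(x)$ are the Laurent coefficients of the two components of
\[
G=e^{Tz+T\beta(1/z-1)-T\beta'(z-1)}\big(\theta_0^{-1/2}(\varphi+\tilde\varphi),\ \theta_0^{1/2}(\varphi-\tilde\varphi)\big),
\]
and we have used the Christoffel--Darboux formula
\[
\sum_{k<p}\varphi_k(z)\varphi_k(z')=\frac{\varphi(z)\varphi(z')-\tilde\varphi(z)\tilde\varphi(z')}{zz'-1}.
\]

\medskip
The polynomials are governed by the numbers $\alpha_k=(-1)^k\Phi_k(0)$, and we abbreviate $\alpha=\alpha_p$, $\alpha'=\alpha_{p+1}$. We have $\alpha_0=1$ and $0<\alpha_k<1$ for $k\ge1$. Positivity holds because $\alpha_k$ is the ratio $\det[I_{i-j+1}(2T)]/\det[I_{i-j}(2T)]$ of $k\times k$ determinants, each a generating function of walks. The following identities are known (see \cite{PS,AvM}), and are quickly checked. Both $(z\partial_z+Tz-T/z)\Phi$ and $(\partial_T+z+1/z)\Phi$ are orthogonal to $1,\dots,z^{p-1}$, and so are combinations of $\Phi_{p+1}$, $\Phi$ and $\tilde\Phi/z$. Comparing coefficients and using the Szeg\H o recurrence gives
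\begin{equation}\label{lax}
z\partial_z\Phi=(p+T\alpha\alpha'+T/z)\Phi+T(\alpha'+\alpha/z)\tilde\Phi,\qquad
\partial_T\Phi=(\alpha\alpha'-1/z)\Phi+(\alpha'-\alpha/z)\tilde\Phi .
\end{equation}
The constant terms, with $k$ in place of $p$, give
\begin{equation}\label{dP}
T(1-\alpha_k^2)(\alpha_{k-1}+\alpha_{k+1})=k\alpha_k,\qquad
\partial_T\alpha_k=(1-\alpha_k^2)(\alpha_{k-1}-\alpha_{k+1}),
\end{equation}
and hence the closed system
\begin{equation}\label{ode}
\partial_T\alpha=\frac pT\alpha-2(1-\alpha^2)\alpha',\qquad
\partial_T\alpha'=2(1-\alpha'^2)\alpha-\frac{p+1}T\alpha' .
\end{equation}
Put
\[
H=H_p=T^2(\alpha-\alpha')^2+(T-p/2)^2-(T-p/2-T\alpha\alpha')^2 .
\]
From (\ref{dP}) and (\ref{ode}), $H_0=T^2$, $H_k-H_{k+1}=T\alpha_k\alpha_{k+1}$ and $\partial_TH=2T\alpha^2$. Since $\partial_T\log\|\Phi_k\|^2=2\alpha_k\alpha_{k+1}$, it follows that
\begin{equation}\label{logD}
\tfrac12T\partial_T\log D=T^2-H,\qquad (\tfrac12T\partial_T)^2\log D=T^2(1-\alpha^2).
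\end{equation}
Also $H\ge0$, because $H_p$ decreases in $p$ while $D$ increases coefficientwise to $e^{T^2}$.

A maximum principle estimates $\alpha_k$ uniformly, including near the critical index $k=2T$. For large $k$ let $k_0=\lceil k^{1/3}\rceil$, $\iota=\pi/2k_0$ and $d_j=\cos\iota(j-k)$. If $j$ minimizes $\alpha_j/d_j$ over $|j-k|<k_0$, then $\alpha_{j-1}+\alpha_{j+1}\ge2\alpha_j\cos\iota$. So by (\ref{dP})
\[
\alpha_k^2\ge\alpha_j^2\ge1-j/(2T\cos\iota).
\]
If instead $j$ maximizes $\alpha_jd_j$, then $1-\alpha_j^2\ge(j/2T)(1-\sin^2\iota/d_j^2)$. This is trivial when $|j-k|=k_0-1$. Otherwise it follows from (\ref{dP}) and
\[
\frac{\alpha_{j-1}+\alpha_{j+1}}{\alpha_j}\le\frac{d_j}{d_{j-1}}+\frac{d_j}{d_{j+1}}=\frac{2\cos\iota}{1-\sin^2\iota/d_j^2}.
\]
Hence $\alpha_k^2\le\alpha_j^2d_j^2\le(1-j/2T)_++j\iota^2/2T$. Together these bounds give
\begin{equation}\label{ak}
T\alpha_k^2=(T-k/2)_++O(k^{1/3}).
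\end{equation}

Next we show $T|\alpha_{k+1}-\alpha_k|=O(k^{1/3})$ for large $k$ and $T$. For $k\le T$ this follows from (\ref{ak}), as $\alpha_k\ge\frac12$. For $T\le k\le2T+1$ let $\hat\alpha=\alpha_k+T^{-1/3}$ and consider $|j-k|\le\lceil1/\hat\alpha\rceil$. There (\ref{ak}) and (\ref{dP}) give
\[
\alpha_j-\alpha_k=O(T^{-2/3}/\hat\alpha),\qquad
\alpha_{j+1}-2\alpha_j+\alpha_{j-1}=\frac{2\alpha_j(\alpha_j^2-1+j/2T)}{1-\alpha_j^2}=O(\hat\alpha T^{-2/3}),
\]
so the first difference is $O(T^{-2/3})$ by the discrete Taylor formula. For $k\ge2T$ the sequence is convex and bounded, so its differences decrease in modulus. These estimates determine $H$ when $p\le2T$, while for $p>2T$ we have $0\le H\le T^2(\alpha-\alpha')^2$.

\begin{lemma}\label{L1}
For large $p$ and real $T\ge p/8$,
\[
T\alpha^2=(T-p/2)_++O(p^{1/3}),\qquad H=(T-p/2)_+^2+O(p^{2/3}),
\]
and $T|\alpha_{k+1}-\alpha_k|=O(p^{1/3})$ for $|k-p|\le1$. In particular at $T=t$ we have $1-\alpha\asymp\theta_0^2$, $\alpha-\alpha'=O(\epsilon\theta_0^2)$ and $t^2-H=n+O(p^{2/3})$.
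\end{lemma}

Now let $T$ move from $t$ along its circle, on which $|dT/du|=1/\theta_0$, and let $d$ be the change in the vector $(\alpha,\alpha')$. As long as $|d|\le\theta_0^2$, the Jacobian of (\ref{ode}) is $\mathrm{diag}(4,-4)+O(\theta_0^2)$. At $T=t$ the right sides of (\ref{ode}) are $O(\epsilon\theta_0^4)$, by (\ref{dP}) and Lemma \ref{L1}. Thus
\[
\partial_Td=\mathrm{diag}(4,-4)\,d+O(\theta_0^2|d|+\epsilon\theta_0^4+\theta_0^3|u|/p).
\]
In the central region $\Re(T-t)=O(u^2/p)$, so the integrating factors $e^{\pm4(T-t)}$ are bounded. Gronwall's inequality gives $|d|\le C\epsilon\theta_0^2e^{C|u|}$, which stays below $\theta_0^2$. The polynomial $\varphi$ obeys a linear equation in $T$, so it continues analytically together with $\alpha,\alpha'$. Integrating (\ref{logD}) twice, we obtain the following.

\begin{lemma}\label{L2}
In the central region (\ref{dp}) remains valid, $\alpha$ and $\alpha'$ differ from their values at $t$ by $O(\epsilon\theta_0^2e^{C|u|})$, and for some $\gamma_0\asymp1$ independent of $u$,
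\[
W(u):=e^{-in\omega}D(T)/D(t)=e^{-\gamma_0u^2}\big(1+O(p^{-1/3}e^{C|u|})\big).
\]
\end{lemma}

To discard the rest of the integral (\ref{cau}) we need a decay estimate. Let $f=e^{az}P(z)$, with $P$ a polynomial of degree at most $p$ and $t/2\le a\le t$. Let $\|f\|$ be the $L^2$ norm on the circle. Then there is a constant $R_0$ such that
\begin{equation}\label{far}
|f(z)|\le\theta_0^{-1/2}\|f\|\,e^{a|\Im\theta|-cp(\Re\zeta)^2}
\qquad(-1\le\Im\zeta\le0,\quad R_0\le|\Re\zeta|\le\pi/\theta_0).
\end{equation}
Indeed, the arc $|\theta|\le\theta_0/2$ contains $p+1$ points, at mutual distances at least $c\theta_0/p$, where $|P|\le C^p\theta_0^{-1/2}e^{-a}\|f\|$. Lagrange interpolation gives $|P(z)|\le(C+C|\zeta|)^p\theta_0^{-1/2}e^{-a}\|f\|$. On the other hand $|e^{az}|\le\exp(a+a|\Im\theta|+Cp-cp(\Re\zeta)^2)$.

For an arbitrary point $T=a+ia'$ of the contour let $\psi_k=e^{az}\varphi_k$, with $\varphi_k$ taken at the real parameter $a\ge0$. These functions are orthonormal. Put
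\[
\Xi(z)=e^{ia'z+T\beta(1/z-1)-T\beta'(z-1)} .
\]
Up to a factor which cancels against that of $\Psi^\sharp$, we have $\Psi=D(a)^{1/2}\det[\Xi(z_l)\psi_{k-1}(z_l)]$. With $X$ as in (\ref{dp}), sum over the other $p-m$ positions by Parseval's formula. Each of the corresponding variables carries the factor $\Xi(z)\Xi^\sharp(1/z)=e^{2ia'\cos\theta}$, which has modulus one. The Cauchy--Schwarz inequality, the Laplace and Cauchy--Binet expansions and Hadamard's inequality then give
\begin{equation}\label{had}
|Z_X|\le D(a)\prod_{i=1}^m\big(\Upsilon(x_i)\Upsilon^\sharp(x_i)\big)^{1/2},\qquad
\Upsilon(x)=\sum_{k<p}\big|[z^x]\,\Xi\psi_k\big|^2 .
\end{equation}
The case $m=0$ is the bound $|D(T)|\le D(\Re T)$, used for coefficient extraction in \cite{Xi}.

On the unit circle $|\Xi|\le e^{C|w||\zeta|}$. If $a\ge t/2$, we bound the $L^2$ and $L^1$ norms of $\Xi\psi_k$ by splitting at $|\zeta|=R_0$ and using (\ref{far}). The result is
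\[
\sum_x\Upsilon(x)+\theta_0^{-1}\sup_x\Upsilon(x)\le Cp\,e^{C|w|+C|w|^2/p},
\]
and likewise for $\Upsilon^\sharp$. If $a<t/2$ the same follows from $|\Xi|\le e^{Ct}$, since then $u^2\ge cpt$. Furthermore $\log D$ is convex and vanishes at $0$, and $\log D(t)\ge cpt$ by (\ref{logD}) and Lemma \ref{L1}. Hence
\[
D(a)/D(t)\le D(t)^{-(1-a/t)}\le e^{-cu^2}.
\]
Let $m\le m_0:=\lceil c_1\log p\rceil$. Outside the central region $(Cp^2e^{C|w|+C|w|^2/p})^m\le e^{c'|w|^2}$, where $c'$ can be made as small as we please by the choice of $c_1$. In view of (\ref{nu}), this part of (\ref{cau}) is negligible. For the remaining part write
\[
\langle f\rangle=\iint_{\rm central}f\,W\,d\nu\,du\Big/\int W\,du .
\]
The denominator is $\asymp1$. Lemma \ref{L2} and (\ref{nu}) supply the last assertions of the next statement.

\begin{lemma}\label{L3}
Let $\rho_m(x_1,\dots,x_m)$ be the probability that $x_1,\dots,x_m$ are distinct occupied sites at time $n$. For $m\le m_0$,
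\[
\rho_m=\langle\det[K(x_i,x_j)]\rangle+\mathcal R_m,\qquad
\sigma^m\sup|\mathcal R_m|+\sum_{x_1,\dots,x_m}|\mathcal R_m|\le Ce^{-c(\log p)^2}.
\]
Moreover $\langle1\rangle=1+O(\epsilon)$, $\langle w\rangle=O(p^{-1/3})$, and $\langle f\rangle=O(1)$ whenever $f=O(e^{C|w|})$.
\end{lemma}

We turn to the kernel, first at $w=0$. There $G=e^{i(p\theta/2+\tau t\sin\theta)}y$, where
\[
y=(y_+,y_-)=z^{-p/2}e^{t\cos\theta}\big(\theta_0^{-1/2}(\varphi+\tilde\varphi),\ \theta_0^{1/2}(\varphi-\tilde\varphi)\big).
\]
One component of $y$ is even in $\theta$ and the other is odd. Since $\|\varphi\pm\tilde\varphi\|^2=2(1\mp\alpha)$ in the weighted norm, $\int|y|^2d\zeta\le C$ over a period. The first equation of (\ref{lax}) becomes
\begin{equation}\label{sys}
\frac{dy}{d\zeta}=pMy,\qquad
M=\begin{pmatrix}\alpha\sin\theta/\theta_0& iA_-/p\\ iA_+/t&-\alpha\sin\theta/\theta_0\end{pmatrix},\qquad
A_\pm=\frac p2+t(1\pm\alpha)(\cos\theta\pm\alpha').
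\end{equation}
By Lemma \ref{L1}, $M$ is uniformly bounded on bounded sets of complex $\zeta$. Its eigenvalues are $\pm i\Lambda/\sqrt{pt}$, where
\[
\Lambda(\theta)^2=(p/2+t\cos\theta)^2-H,\qquad \Lambda(0)^2=A_+(0)A_-(0)\ge pt/2 .
\]
So there is no turning point near $\zeta=0$, whatever the ratio of $p$ to $t$. This is the source of the uniformity in (\ref{BE}).

Let $r=(r_+,r_-)$ be the analytic eigenvector for $+i\Lambda/\sqrt{pt}$ with $r_\pm(0)>0$ and $r_+(0)r_-(0)=1$, whose derivative is parallel to the other eigenvector. By symmetry the other eigenvector, normalized in the same way, is $\check r(\zeta)=(r_+(-\zeta),-r_-(-\zeta))$. In particular
\begin{equation}\label{opp}
r_+'(0)/r_+(0)=-r_-'(0)/r_-(0).
\end{equation}
In the basis $r,\check r$ the system (\ref{sys}) is diagonal up to bounded off-diagonal terms. A further change of basis $I+O(1/p)$ reduces the perturbation to $O(1/p)$. Put $S=\int_0^\theta\Lambda$, and integrate from $0$ along the real axis and then vertically downwards. On this path $|e^{iS}|$ does not decrease. So for a small constant $\delta$, Gronwall's inequality gives
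\begin{equation}\label{wkb}
y=\gamma\big[e^{iS}(r+O(1/p))+(-1)^{p+1}e^{-iS}\check r\big],\qquad |\Re\zeta|\le\delta,\quad-\delta\le\Im\zeta\le0,
\end{equation}
where the real constant $\gamma$ is fixed by $y(0)$.

To find $\gamma$, let $\Omega=y_+y_-(0)+y_-y_+(0)$, an odd function. The Christoffel--Darboux kernel reproduces the value of $z^{\lfloor p/2\rfloor}$ at $z=1$. This reads
\[
1=\frac1{2\pi}\int_{-\pi}^\pi e^{t(\cos\theta-1)}\cos(j\theta/2)\frac{\Omega}{4i\sin(\theta/2)}\,d\theta ,
\]
with $j=0$ for $p$ odd and $j=1$ for $p$ even. The part $|\zeta|>\delta$ is $O(|\gamma|e^{-cp})$ by the $L^2$ bound. For real $|\zeta|\le\delta$, (\ref{wkb}) and (\ref{sys}) give
\[
\Omega=4i\gamma^2\Big(\sin S+\kappa_0\zeta\cos S+O\big(\zeta^2+\min(1/p,\,p|\zeta|)\big)\Big),\qquad \kappa_0=O(1).
\]
Apart from the factor $\gamma^2$, the error term contributes $O(p^{-1}\log p)$, and the second term contributes $O(1/p)$ after an integration by parts. In the variable $\zeta_1=S/(\theta_0\Lambda(0))=\zeta+O(\zeta^3)$ the first term contributes
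\[
\frac1\pi\int\sin(\theta_0\Lambda(0)\zeta_1)\Big(e^{-p\zeta_1^2/2}+O\big((\zeta_1^2+p\zeta_1^4)e^{-cp\zeta_1^2}\big)\Big)\frac{d\zeta_1}{\zeta_1}=1+O(1/p),
\]
because $\theta_0\Lambda(0)\asymp p$. Hence $\gamma^2=1+O(p^{-1}\log p)$.

We compute the coefficients $g_\pm(x)$ by integrating over a period of the line $\theta=h\vartheta$, $\Im\vartheta=-1$. On it $|\zeta|\asymp p^{-1/3}|\vartheta|$. The phase of the dominant wave in $G$ is
\[
\frac{p\theta}2+\tau t\sin\theta+S=\Big(\frac p2+\tau t+\Lambda(0)\Big)\theta-\frac t2\Big(\tau+\frac{t+p/2}{\Lambda(0)}\Big)\frac{\theta^3}3+O(p|\zeta|^5).
\]
By Lemma \ref{L1}, $\Lambda(0)^2=(t+p/2)^2-(t-p/2)_+^2+O(p^{2/3})$. With the definitions (\ref{par}) the phase is therefore
\[
(p+\mu)\theta-\vartheta^3/3+\mathcal E(\vartheta),\qquad \mathcal E(0)=0,\quad\mathcal E'=O\big(\epsilon(1+|\vartheta|^4)\big),
\]
and $\mathcal E$ is real on the real axis. If $\delta$ is small, then on the part $|\Re\zeta|\le\delta$ of our line $|\Im\mathcal E|\le\frac12(\Re\vartheta)^2+C$, while $|e^{-i\vartheta^3/3}|\asymp e^{-(\Re\vartheta)^2}$. The second wave in (\ref{wkb}) is smaller than the first by a factor $e^{-cp^{2/3}}$. So on this part of the line
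\begin{equation}\label{core}
e^{-i(p+\mu)\theta}G=\gamma e^{-i\vartheta^3/3}\big(r(0)+\zeta r'(0)\big)+O(\epsilon e^{-|\vartheta|^2/4}).
\end{equation}

On the remainder of the line we claim
\begin{equation}\label{rest}
|e^{-i(p+\mu)\theta}G|\le Ce^{-cp^{2/3}(\Re\zeta)^2}.
\end{equation}
For $|\Re\zeta|\ge R_0$ this follows from (\ref{far}) with $a=t$. Indeed $G$ is $e^{-2it\beta_0\sin\theta}$ times a pair of functions $f$ with $\|f\|^2=O(\theta_0)$, so $|G|\le C\exp(\tau th-cp(\Re\zeta)^2)$, and $\tau t\le p+\mu$. For real $\zeta$ with $\delta\le|\zeta|\le R_0$ and $|\theta|\le\pi$, the $L^2$ bound and (\ref{sys}) give $|y|\le C\sqrt p$. For such $\zeta$ also
\[
\Lambda(0)^2-\Lambda(\theta)^2=t(1-\cos\theta)\big(p+t(1+\cos\theta)\big)\ge cpt,
\]
since $|\theta|>\pi/2$ is possible only if $p\ge ct$. Thus $|\Re\Lambda(\theta)|\le(1-2c)\Lambda(0)$ with a new constant $c$. On the vertical segment down to our line, $M$ is constant up to $O(p^{-1/3})$. Triangularizing this constant matrix and applying Gronwall's inequality, we find $|y|\le C\sqrt p\,e^{(1-c)\Lambda(0)h}$ at the end of the segment. The factor relating $G$ to $y$ is $O(e^{(p/2+\tau t)h})$, because $\tau\ge0$ and $th^3=O(1)$. As $\Lambda(0)h\asymp p^{2/3}$, this proves (\ref{rest}).

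For general $w$ in the central region write $G=\mathcal P\,G|_{w=0}$. The matrix $\mathcal P$ is the product of the scalar
\[
\exp\big((T-t)\beta_0(1/z-z)+T(\beta-\beta_0)(1/z-1)-T(\beta'-\beta_0)(z-1)\big)
\]
and the solution operator, from $t$ to $T$, of the system obeyed by $G^0=G|_{\beta=\beta'=0}$. By (\ref{lax}) this system is
\[
\partial_TG^0=\begin{pmatrix}i\sin\theta+\alpha'-\alpha\cos\theta& i(1-\alpha)\sin\theta/\theta_0\\ i\theta_0(1+\alpha)\sin\theta& i\sin\theta-\alpha'+\alpha\cos\theta\end{pmatrix}G^0 .
\]
Take $u$ as the independent variable. By Lemmas \ref{L1} and \ref{L2} the coefficient matrix is then $O(1+|\zeta|)$. For $|\zeta|\le1$ it equals $\zeta$ times a bounded constant matrix, up to $O(|\zeta|^2+\epsilon e^{C|u|})$. Consequently $\|\mathcal P\|\le e^{C|w|(1+|\zeta|)}$ on the whole line, and
\[
\mathcal P=I+\zeta\,\mathcal P_1(w)+O\big((|\zeta|^2+\epsilon)e^{C|w|}\big)\qquad(|\zeta|\le1),
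\]
where $\mathcal P_1$ is linear in $u$ and $v_1+v_2$, with bounded coefficients. Combine this with (\ref{opp}), (\ref{core}) and (\ref{rest}), and use $\Ai(\eta)=\frac1{2\pi}\int e^{-i\vartheta^3/3-i\eta\vartheta}d\vartheta$. For every integer $x$, with $\eta=h(x-p-\mu)$, we get
\[
\sigma g_\pm(x)=\gamma r_\pm(0)\Big(\Ai(\eta)+p^{-1/3}\big(\pm\kappa_1+\ell_\pm(w)\big)\Ai'(\eta)\Big)+O(\epsilon e^{C|w|-\eta}).
\]
Here $\kappa_1=O(1)$ and the $\ell_\pm$ are bounded linear forms. The same formula holds for $g_\pm^\sharp$.

On substitution in (\ref{dp}) the terms $\pm\kappa_1$ cancel to first order. (A cancellation of this kind is also behind the rate $2/3$ for the GUE \cite{JM}.) The sum over $j$ is a midpoint rule of mesh $h$, and $h^2=O(\epsilon)$. Every error term is a sum or integral of rank one kernels with exponentially bounded factors, so it is controlled in trace norm as well as pointwise. Finally $(\partial_\xi+\partial_{\xi'})K_{\Ai}=-\Ai(\xi)\Ai(\xi')$.

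\begin{prop}\label{ker}
There is a linear form $\ell$ with bounded coefficients such that in the central region
\[
K(x,x')=h\Big(K_{\Ai}(\xi,\xi')+p^{-1/3}\ell(w)\Ai(\xi)\Ai(\xi')\Big)+E(x,x'),\qquad |E(x,x')|\le Ch\epsilon e^{C|w|-\xi-\xi'} .
\]
For every real $s$ the restriction of $E$ to the sites $\xi>s$ has trace norm at most $C\epsilon e^{C|w|-2s}$.
\end{prop}

To pass to distribution functions, uniformly in their arguments, we need an estimate for determinants. Let $s_1,\dots,s_k$ be midpoints of the $\xi$-lattice, as in (\ref{BE}). Put $s=\min s_j$ and $s_-=\max(0,-s)$. The $s_j$ cut $(s,\infty)$ into at most $k$ intervals. Let $\chi$ equal $1-z_j$ on the $j$th of these, where $|z_j|=\varrho<1$, and let $\chi=0$ below $s$. The average of $\prod(1-\chi(\xi))$ over occupied sites is the generating function of the occupation numbers of the intervals. The probability in (\ref{BE}) is a sum of its Taylor coefficients of degree less than $k$, and so is the probability of having fewer than $k$ points above $s$. By Cauchy's formula it suffices to estimate the generating function for one fixed $\varrho$.

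Let $V:L^2(0,\infty)\to L^2(s,\infty)$ be the contraction with kernel $\Ai(\xi+y)$, and let $B=V^*V$. The mean and variance of the number of Airy points above $s$ are $\tr B$ and $\tr B(1-B)$. As $s\to-\infty$ the first is asymptotic to $\frac2{3\pi}s_-^{3/2}$ and the second is $O(\log s_-)$ \cite{So}. For an operator $Y$ of trace norm at most 1 write
\[
1-V^*\chi V-Y=\big(1-(1-\varrho)B\big)+V^*(1-\chi-\varrho)V-Y .
\]
The inverse of the first term has norm at most $1/\varrho$, and the second term has trace norm at most $2\varrho\tr B$. Also $\log(1-(1-\varrho)x)\le x\log\varrho+C_\varrho x(1-x)$ on $[0,1]$. So for any given $\kappa>0$, if $\varrho$ is small enough,
\begin{equation}\label{ball}
|\det(1-V^*\chi V-Y)|\le\det\big(1-(1-\varrho)B\big)\,e^{2\tr B+1/\varrho}\le Ce^{-2\kappa s_-^{3/2}} .
\end{equation}
By Cauchy's estimates the same factor bounds the Taylor coefficients and remainders in $Y$, and half of its exponent absorbs any factor $e^{Cs_-}$. Let $V_h$ be the lattice version of $V$, so that $V_hV_h^*=hK_{\Ai}$. The midpoint rule gives $V_h^*V_h=B+O(h^2e^{-2s})$ in trace norm. When this error is small, the same argument bounds $\det(1-\chi V_hV_h^*-Y)$ on the lattice, with $4\tr B$ in place of $2\tr B$.

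Consider now a kernel $hK_\Gamma+E$, where
\[
K_\Gamma(\xi,\xi')=K_{\Ai}(\xi,\xi')+\sum_{i,j=0}^d\Gamma_{ij}\Ai^{(i)}(\xi)\Ai^{(j)}(\xi')
\]
and $\Gamma$, $E$ are small. The lattice bound allows us to remove $E$. Introduce the vectors
\[
e_\xi=\big(\Ai(\xi+\cdot),\ \varrho_1\Ai(\xi),\dots,\varrho_1\Ai^{(d)}(\xi)\big)\in L^2(0,\infty)\oplus\mathbb C^{d+1}.
\]
For any $\varrho_1>0$,
\[
\det(1-\chi hK_\Gamma)=\det\Big(1-(1\oplus\varrho_1^{-2}\Gamma)\,h\sum_\xi\chi(\xi)\,e_\xi\otimes e_\xi\Big).
\]
Take $\varrho_1=ce^{-2s_-}$. Every $\xi$-derivative of $e_\xi$ has norm $O(e^{-\xi})$. So the Euler--Maclaurin formula expands the sum, in trace norm, in even powers of $h$, with coefficients and remainder constants $O(e^{-2s})$. The leading term $\int\chi\,e_\xi\otimes e_\xi\,d\xi$ is within $\frac14$ of $V^*\chi V\oplus0$, so Taylor's theorem applies with the bound (\ref{ball}). If all $s_j$ equal $s$, differentiation in $s$ at fixed $\varrho_1$ only inserts further operators of trace norm $O(e^{-2s})$.

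\begin{lemma}\label{det}
Fix $k,d,N,\kappa$, and then $\varrho$ small enough. Suppose that $E$ has trace norm at most $\epsilon'e^{-2s}$ on the sites $\xi>s$, and that $(h+|\Gamma|+\epsilon')e^{Cs_-}\le c$. Then
\[
\det\big(1-\chi(hK_\Gamma+E)\big)=\sum_{2i+j<N}h^{2i}\mathcal D_{ij}(\Gamma)+O\Big(\big((h+|\Gamma|)^N+\epsilon'\big)e^{-\kappa s_-^{3/2}}\Big).
\]
Here $\mathcal D_{ij}$ is a homogeneous polynomial of degree $j$ whose coefficients depend only on $\chi$ and are $O(e^{-\kappa s_-^{3/2}})$, and $\mathcal D_{00}=\det(1-\chi K_{\Ai})$ on $L^2(\mathbb R)$. If all $s_j$ equal $s$, the $s$-derivatives of the coefficients are Schwartz functions.
\end{lemma}

We can now assemble the first result. Substituting Proposition \ref{ker} in Lemma \ref{L3} gives the correlation functions directly, since the term of order $p^{-1/3}$ is linear in $w$ and so averages to $O(\epsilon)$.

For the distribution functions let $s_0=(c_2\log p)^{2/3}$, and suppose first that $s\ge-s_0$. Expand $\prod(1-\chi(\xi))$ in elementary symmetric functions of the values $\chi(\xi)$, and stop before degree $m_0$. Since $|1-x\chi|\le1$ for $0\le x\le1$, Taylor's theorem bounds the remainder by the elementary symmetric function of degree $m_0$ in the $|\chi(\xi)|$. The averages of all these terms involve only $\rho_m$ with $m\le m_0$, so Lemma \ref{L3} applies to them.

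In the central region the trace norm of $K$ on the sites $\xi>s$ is at most $Cc_2\log p$. The $m$th term of the Fredholm series of $\chi K$, or of $|\chi|K$, is thus at most $(Cc_2\log p)^m/m!$. For any given $N$ the terms with $m\ge m_0$ sum to $O(p^{-N})$ if $c_2$ is small enough. Hence
\begin{equation}\label{gen}
\mathbb E\prod\big(1-\chi(\xi)\big)=\big\langle\det(1-\chi K)\big\rangle+O(p^{-N}).
\end{equation}
Take $N=2$ and $\kappa=2N/c_2$. By Proposition \ref{ker} and Lemma \ref{det} the determinant equals
\[
\mathcal D_{00}+\mathcal D_{01}\big(p^{-1/3}\ell(w)\big)+O(\epsilon e^{C|w|}),
\]
whose average is $\mathcal D_{00}+O(\epsilon)$. This proves (\ref{BE}) for $s\ge-s_0$.

If $s<-s_0$, choose a midpoint $s'\in[-s_0,1-s_0]$. Each probability in (\ref{BE}) is at most the corresponding probability of having fewer than $k$ points above $s'$. For the Airy process this is $O(p^{-N})$ by the choice of $\kappa$. For the walkers it is then $O(\epsilon)$ by the case just treated. Finally, (\ref{BE}) is trivial for bounded $q$.

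\begin{prop}\label{main}
Consider $p$ random turns walkers returning to adjacent starting sites after $2n$ steps, in either of the ensembles (F), (A), and define $q,\mu,\sigma$ by (\ref{par}). For each $k$ there is a constant $C_k$ such that for all $n$, all $p\ge k$ and all integers $l_1,\dots,l_k$,
\[
\Big|\Pr(\lambda_j\le l_j,\ j=1,\dots,k)-F^{(k)}\Big(\frac{l_1-\mu}\sigma,\dots,\frac{l_k-k+1-\mu}\sigma\Big)\Big|\le C_k\,q^{-2/3}.
\]
Furthermore, as $q\to\infty$,
\[
\sigma^k\rho_k(x_1,\dots,x_k)=\det\big[K_{\Ai}(\xi_i,\xi_j)\big]_{i,j=1,\dots,k}+O(q^{-2/3}),
\]
uniformly in $n$, $p$ and $b$, and uniformly for $\xi_i=(x_i+\frac12-p-\mu)/\sigma$ bounded below.
\end{prop}

We come to the second aim. Take the sequence $L^nR^n$ and $p\ge3\sqrt n$. Up to an error $O(e^{-c\sqrt n})$ the law of $\lambda$ is the Plancherel measure. For this measure $D(T)=e^{T^2}$, and the points $\lambda_j-j$ obey the first formula of (\ref{dp}) with the kernel \cite{BOO,Jo}
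\[
K(x,x')=\sum_{j\ge1}J_{x+j}(2T)J_{x'+j}(2T).
\]
By analyticity this holds for all complex $T$. Now $h=n^{-1/6}$, and we normalize $u$ so that
\[
T=h^{-3}e^{ih^3u/2},\qquad W(u)=\exp\big(h^{-6}(e^{ih^3u}-1-ih^3u)\big).
\]
Then $|W|\le e^{-cu^2}$. By Parseval's formula the trace norm of $K$ on $x\ge0$ is at most $\sum_j j^2|J_j(2T)|^2\le4ne^{2|u|}$. These two bounds take the place of (\ref{had}), and make the range $|u|>c_0\log n$ negligible for $m\le c_1\log n$.

For $|u|\le c_0\log n$ and integer $j=2\sqrt n+\eta/h$ we have, over a period of the line $\Im\vartheta=-1$,
\[
J_j(2T)=\frac h{2\pi}\int e^{-i\vartheta^3/3-i\eta\vartheta}e^{Q}\,d\vartheta,\qquad Q=2iT\sin h\vartheta-2i\vartheta/h^2+i\vartheta^3/3 .
\]
The integrand is $O(e^{-\eta-c|\vartheta|^2})$. The function $Q$ is a power series in $h$ without constant term, with coefficients polynomial in $u$ and $\vartheta$. It is odd in $\vartheta$, and invariant under $(h,u)\mapsto(-h,-u)$. Write $e^Q=\mathcal Q(-i\vartheta)$ and expand on $|\vartheta|\le\log n$. This gives $h^{-1}J_j(2T)\sim\mathcal Q(\partial_\eta)\Ai(\eta)$, with remainder $O(h^N(1+|u|)^Ce^{-\eta})$ after $N$ terms. Summing by the Euler--Maclaurin formula,
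\[
h^{-1}K\sim\frac{h\partial/2}{\sinh(h\partial/2)}\,\mathcal Q(\partial_\xi)\mathcal Q(\partial_{\xi'})K_{\Ai},\qquad\partial=\partial_\xi+\partial_{\xi'} .
\]
Since $\mathcal Q(x)\mathcal Q(-x)=1$, the coefficient of each positive power of $h$ in this operator is divisible by $\partial$. All corrections are therefore of finite rank (compare \cite{Bo}). That is, $K=hK_\Gamma+E$ as in Lemma \ref{det}, with $\epsilon'=O(h^N(1+|u|)^C)$. Here $\Gamma$ is a polynomial in $h$ and $u$ which vanishes at $h=0$ and is invariant under $(h,u)\mapsto(-h,-u)$.

The derivation of (\ref{gen}) now applies with $n$ in place of $p$, and Lemma \ref{det} expands the determinant to any order. The expansion of $W(u)$ about $e^{-u^2/2}$ has the same invariance as $\Gamma$. So odd powers of $h$ come with odd functions of $u$, and disappear on averaging. This yields an expansion in powers of $n^{-1/3}$, uniform for $s\ge-s_0$. With $\kappa=2N/c_2$ all its terms are $O(n^{-N})$ for $s\le1-s_0$. The monotonicity argument used above then extends it to all $s$.

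As $0\le\lambda_j\le n$ and the uniform error can be made smaller than any power of $n$, the expansion of $\Pr(\lambda_j\le l)$ may be summed to give moments. By the last assertion of Lemma \ref{det} and Poisson summation, the lattice sums may be replaced by integrals.

It remains to identify the coefficients for $k=1$. The expansion of the determinant holds also for bounded imaginary $u$, where $T$ is real. So its coefficients, being polynomials in $u$, are determined by the expansion of the Poissonized distribution. Averaging the powers of $T^2-n$ against $W$ is the de-Poissonization rule \cite{JS} applied in \cite{Bo}, so the coefficients are those calculated there. In particular the Poissonized correction of order $h^2$ is $-\frac1{10}(F''+\frac16s^2F')$ \cite[Theorem 1.3]{BJ}. Also $(l-2T)/T^{1/3}=s-ihu+O(h^3)$, which adds $-\frac12u^2F''$ at this order, and $u^2$ averages to 1.

\begin{prop}\label{exp}
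Let the steps be $L^nR^n$ with $p\ge3\sqrt n$, or let $\lambda$ have the Plancherel distribution. There are bounded functions $F_i^{(k)}$, with $F_0^{(k)}=F^{(k)}$, such that for every $N$, uniformly over all integers $l_1,\dots,l_k$,
\[
\Pr(\lambda_j\le l_j,\ j=1,\dots,k)=\sum_{i<N}n^{-i/3}F_i^{(k)}(s_1,\dots,s_k)+O(n^{-N/3}),\qquad s_j=\frac{l_j-j+1-2\sqrt n}{n^{1/6}} .
\]
Every moment of $(\lambda_j-j+\frac12-2\sqrt n)/n^{1/6}$ has a complete asymptotic expansion in powers of $n^{-1/3}$. In particular
\[
\mathbb E\lambda_1\sim2\sqrt n+\frac12+\sum_{i\ge0}n^{1/6-i/3}\int_{-\infty}^\infty s\,dF_i^{(1)}(s),\qquad
F_1^{(1)}=-\frac35F''-\frac{s^2}{60}F' .
\]
\end{prop}

The function $F_1^{(1)}$ is not identically zero, since otherwise the density $F'$ would be a multiple of $e^{-s^3/108}$. So the exponent $2/3$ in Proposition \ref{main} cannot be increased. The condition $p\to\infty$ cannot be dropped from the limit theorem either, by \cite{Sn}.

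By the Robinson--Schensted correspondence, the case $\tau=1$ of Proposition \ref{main} concerns a permutation chosen uniformly among those with no decreasing subsequence longer than $p$. Its longest increasing subsequence thus has the limit law $F$ however slowly $p$ grows. For $p\le2\sqrt n$ the centring is
\[
\mu=\frac np-\frac p4+\sqrt{2n+p^2/2}.
\]
For $p\ge2\sqrt n$ and general $\tau$ we have $\mu=(1+\tau)\sqrt n$ and $\sigma=(\mu/2)^{1/3}$, so the growth exponent $1/3$ noted in \cite{Fo99} does not depend on the order of the steps. For $p\ll\sqrt n$ we have instead $\sigma\sim(n/2)^{1/2}p^{-2/3}$. The change of form of (\ref{par}) at $p=2\sqrt n$ is the Gross--Witten transition \cite{GW} of the integral $D$, and the estimate (\ref{BE}) is uniform through it.

We have treated only the halfway time, and in (F) only the edge towards which the walkers have on balance moved. The tameness hypothesis of \cite{Bo} has been bypassed, and is neither proved nor disproved here.

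\end{document}
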